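\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Proba}{\mathbb P}

\begin{document}

\title[Large deviations with inhibition]{Large deviations for Hawkes processes with inhibition: the exact tail condition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of points of a Hawkes process with intensity $(\lambda+\int h(t-s)N(ds))^+$, where $h$ is signed and $\|h^+\|_1<1$. We prove a full large deviation principle when the inhibition $h^-$ decays faster than every exponential. This tail condition is exact: below any non-increasing envelope that violates it, we construct a bounded kernel for which no large deviation principle holds. Under any integrable envelope, the principle still holds for pure inhibition, and for all but countably many $\lambda$.
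\end{abstract}

\maketitle

\section{Introduction.}

A Hawkes process \cite{hawkes} is a point process whose past points act on its intensity through a kernel $h$. When $h$ takes both signs, the simplest model is
\begin{equation}\label{eq:int}
\Lambda(t)=\Big(\lambda+\int_{(0,t)}h(t-s)\,N(ds)\Big)^+,\qquad\lambda>0 .
\end{equation}
The positive part $h^+$ describes excitation and the negative part $h^-$ inhibition. We ask when $N_t/t$, with $N_t=N((0,t])$, satisfies a large deviation principle (LDP).
\medskip

For $h\ge0$ the LDP is due to Bordenave and Torrisi \cite{BT}. Zhu \cite{zhu14,zhu15} treated nonlinear self-exciting processes whose rate is bounded away from zero. The recent results of \cite{WZ} on moderate deviations, and of \cite{CW} on large deviations in discrete time, also use a non-negative kernel and such a lower bound.

The signed case was studied by Cattiaux, Colombani and Costa \cite{CCC}, for compactly supported $h$ with $\|h^+\|_1<1$. From the renewal structure of \cite{CGMT} they derived a law of large numbers, a central limit theorem and, using \cite{CCC2}, deviation results. They obtain an LDP if the number of points in a renewal cycle has all exponential moments. Otherwise, as already happens for every nonzero $h\ge0$, they obtain upper bounds only. Zamparo \cite{zamparo} later proved sharp bounds for general cumulative processes. These apply to the completed cycles, but do not account for the current one, and these cycles are defined only for compactly supported kernels.
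\medskip

We remove both the moment condition and the compact support, and we find exactly how far the latter can be relaxed. Given a non-increasing function $\psi$, we show that
\begin{center}
\emph{the LDP holds for all $h$ with $\|h^+\|_1<1$ and $h^-\le\psi$ near infinity\\ if and only if $e^{ct}\psi(t)\to0$ for every $c>0$.}
\end{center}
Thus excitation needs no tail condition, whereas an exponentially small inhibition can destroy the LDP. We also show that this failure is exceptional: under an integrable envelope, it occurs for at most countably many $\lambda$, and never when $h\le0$.

The positive results are proved by gluing pieces of trajectories, in the tradition of the Ruelle--Lanford method \cite{lanford,CJPS}. The difficulty is that \eqref{eq:int} can vanish, so an arbitrarily weak influence of one piece may make the next one impossible. The counterexample shows that this obstruction is real.

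\section{Notation, definitions and results.}

\subsection{Hawkes processes}
Throughout, $h:(0,\infty)\to\R$ is measurable and $\|h^+\|_1<1$. As in \cite{CCC}, there is no point before time $0$. The process \eqref{eq:int} then exists \cite[Proposition 2.1]{CGMT}, and we denote its law by $\Proba_\lambda$. For a finite set $\omega\subset\R$ put
$$\Lambda^\lambda_\omega(u)=\Big(\lambda+\sum_{s\in\omega,\ s<u}h(u-s)\Big)^+ .$$
Let $\Omega_t$ be the space of finite subsets of $(0,t]$, with the measure $d\omega=\sum_{n\ge0}ds_1\cdots ds_n/n!$. The restriction of $N$ to $(0,t]$ has density \cite[Section 7.2]{DVJ}
\begin{equation}\label{eq:dens}
p^\lambda_t(\omega)=\exp\Big(-\int_0^t\Lambda^\lambda_\omega(u)\,du\Big)\prod_{s\in\omega}\Lambda^\lambda_\omega(s).
\end{equation}
We record two elementary bounds. By the compensation formula,
\begin{equation}\label{eq:small}
\Proba_\lambda\big(\Lambda(s)\le\gamma\text{ at some point }s\le t\text{ of }N\big)\le\gamma t .
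\end{equation}
Next, $\exp(\alpha N_t-(e^\alpha-1)\int_0^t\Lambda)$ is a supermartingale and $\int_0^t\Lambda\le\lambda t+\|h^+\|_1N_t$. For small $\alpha>0$ we have $\alpha':=\alpha-(e^\alpha-1)\|h^+\|_1>0$, and
\begin{equation}\label{eq:tight}
\E_\lambda[e^{\alpha'N_t}]\le e^{\lambda(e^\alpha-1)t}.
\end{equation}

\subsection{Definitions and assumptions}
\begin{hyp}\label{hyp}
We have $\|h^+\|_1<1$, and $h^-\le\psi$ on $[L,\infty)$ for some $L>0$ and some non-increasing $\psi$, integrable on $[L,\infty)$.
\end{hyp}

Nothing is required of $h^-$ on $(0,L)$. Define
$$\Gamma_{\lambda,K}(\theta)=\limsup_{t\to\infty}\frac1t\ln\E_\lambda\big[e^{\theta N_t};\,N_t\le Kt\big],\qquad\Gamma_\lambda=\sup_{K>0}\Gamma_{\lambda,K}.$$
Each $\Gamma_{\lambda,K}$ is convex and Lipschitz. Hence $\Gamma_\lambda$ is convex and lower semicontinuous, and $-\lambda\le\Gamma_\lambda\le0$ on $(-\infty,0]$. A star denotes the Legendre transform.

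We say that $N_t/t$ satisfies the LDP with rate function $I$ if, for all open $O$ and closed $F$ in $\R$,
$$\liminf_{t\to\infty}\frac1t\ln\Proba_\lambda\Big(\frac{N_t}t\in O\Big)\ge-\inf_OI,\qquad\limsup_{t\to\infty}\frac1t\ln\Proba_\lambda\Big(\frac{N_t}t\in F\Big)\le-\inf_FI .$$

\subsection{Large deviations for a signed kernel}

\begin{thm}[\bf Large Deviation Principle]\label{thm:ldp}
Under Assumption \ref{hyp}, $N_t/t$ satisfies the LDP with the good convex rate function $\Gamma^*_\lambda$ in each of the following cases:
\begin{itemize}
\item[(a)] $e^{ct}h^-(t)\to0$ as $t\to\infty$ for every $c>0$, and $\lambda>0$ is arbitrary;
\item[(b)] $h\le0$, and $\lambda>0$ is arbitrary;
\item[(c)] $\lambda$ lies outside a set, depending on $h$, which is at most countable.
\end{itemize}
\end{thm}

\begin{thm}[\bf The exact tail condition]\label{thm:sharp}
Let $\lambda>0$ and let $\psi:(0,\infty)\to[0,\infty)$ be non-increasing. The following are equivalent:
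\begin{itemize}
\item[(i)] $e^{ct}\psi(t)\to0$ as $t\to\infty$ for every $c>0$;
\item[(ii)] $N_t/t$ satisfies an LDP whenever $\|h^+\|_1<1$ and $h^-(t)\le\psi(t)$ for large $t$.
\end{itemize}
If (i) fails, there is a counterexample in which $h$ is bounded, $h^+$ has compact support, and $|h(t)|\le\min(\psi(t),\lambda e^{-\lambda t})$ for large $t$.
\end{thm}

We can also identify the rate function in the setting of \cite{CCC}. Suppose that $h$ vanishes outside $(0,L]$. Let $\tau_1$ be the first time $t$ after the first point such that $N((t-L,t])=0$, and let $W_1=N_{\tau_1}$. The function $J$ of \cite{CCC} is
$$J(z)=\inf_{\beta>0}\beta\,\Phi^*(1/\beta,z/\beta),\qquad\Phi(x,y)=\ln\E_\lambda[e^{x\tau_1+yW_1}].$$

\begin{cor}\label{cor}
If $h$ has compact support and $\|h^+\|_1<1$, then $N_t/t$ satisfies the LDP, and its rate function is the lower semicontinuous regularization of $J$.
\end{cor}

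The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:sharp} follows from Theorem \ref{thm:ldp}(a). The converse is proved in Section \ref{sec:ex}, and the other statements in Section \ref{sec:proofs}.

\section{An example with no large deviation principle.}\label{sec:ex}

Assume that (i) fails. The time change $t\mapsto\lambda t$ turns the parameters $(1,h)$ into $(\lambda,\lambda h(\lambda\,\cdot))$, so we take $\lambda=1$ and drop it from the notation.

Here is the idea. The kernel lets a point found a growing sequence of clusters, which we call a lane. To obtain its last and largest cluster, a lane must keep a certain excited interval empty, and this is costly. A second lane can remove the cost by inhibiting that interval. But the second lane must start through a gate, whose intensity is exponentially small in the final size. The tail of $h^-$ closes the gate unless the process has been silent for a time comparable to that size. At time $0$ this silence is free. Gates exist only for a sparse set of sizes, so the large deviation probabilities oscillate.

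\subsection{The kernel}
Let $a$ be a sufficiently large integer, $r=a^2$ and $M=a^3$. The constants in $O(\cdot)$ are absolute. Put
$$b_0=r,\quad b_2=-A,\quad b_1=b_3=\dots=b_6=1,\quad b_\ell=a^{-2}\min(\psi(\ell+1),e^{-\ell})\quad(\ell\ge7),$$
where $A\in[r^3,2r^3]$ is determined by
\begin{equation}\label{eq:char}
\sum_{\ell\ge0}b_\ell\,r^{-\ell}=0 .
\end{equation}

Since (i) fails, there are $c\ge1$ and integers $T_i$ with $T_{i+1}\ge T_i^2$ and $b_{T_i}\ge e^{-cT_i}$. Let $k_i$ be the least integer such that $r^{k_i-4}\ge cT_i$. Put $\gamma_{k_i}=e^{-cT_i}$, and $\gamma_j=0$ for all other $j$. We take $T_1$ so large that the $k_i$ are distinct, $k_1\ge10$, and $\gamma_j\le2^{-j}$ for all $j$.

The \emph{sites} are the integers $j\ge0$, $j\ne3$. With $d_j=10^{-j-2}$, their positions and half-widths are
$$z_j=-j+d_j,\quad\delta_j=\frac{m_j}{2AM}\quad(j\neq1),\qquad z_1=d_1,\quad\delta_1=\frac1{4r},$$
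where
$$m_0=a,\qquad m_2=3ae^{-a},\qquad m_j=e^{-(j-2)a}\quad(j\ge4).$$
For large $a$ we have $\delta_j\le10^{-40}d_j$ for all $j$, and $\delta_i\le a^{-2}\delta_j$ for $i>j$, both different from $1$.

The \emph{pairs} are the couples $(i,j)$ of sites different from $1$ with $1\le i-j\le6$, together with $(2,1)$, $(4,1)$, $(6,1)$. A pair has \emph{length} $\ell=\lfloor z_j\rfloor-\lfloor z_i\rfloor$ and \emph{window}
$$I_{i,j}=z_j-z_i+[-\delta_j,\delta_j]\ \subset\ \ell+[0.8\,d_j,\,1.1\,d_j].$$
The windows are disjoint. Pairs of length $2$ are called \emph{edges}. They form two directed trees,
$$\cdots\to9\to7\to5,\qquad\cdots\to6\to4\to2\to\{0,1\}.$$
Define
$$h=\begin{cases}
-r&\text{on }(0,10^{-3}],\\
-1+\gamma_j&\text{on }I_{j+1,j},\ j\ge4,\\
r&\text{on }I_{2,1},\\
A&\text{on the windows of all other edges},\\
-1&\text{on the windows of pairs of length }3,4,5,6,\\
-A^6&\text{elsewhere on }(0,6.5],\\
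-b_\ell&\text{on }(\ell-\frac12,\ell+\frac12],\ \ell\ge7 .
\end{cases}$$
Then $\|h^+\|_1=\frac12+M^{-1}\sum_{j\ne1}m_j=\frac12+O(a^{-2})$, and $|h(t)|\le\min(\psi(t),e^{-t})$ for $t>6.5$.

\begin{lem}\label{lem:decode}
Suppose that two or three numbers lie in the windows of pairs $(i_p,j_p)$, and that their sum lies in $I_{i,j}$. Then the pairs $(i_p,j_p)$, in some order, form a directed path from $i$ to $j$.
\end{lem}

\begin{proof}
The lengths of the $(i_p,j_p)$ add up to that of $(i,j)$. Let $v$ be the smallest site involved, and write
$$\sum_p(d_{j_p}-d_{i_p})-(d_j-d_i)=\sum_qn_qd_q,\qquad n_q\in\mathbb Z,\quad|n_q|\le4 .$$
This sum has modulus at most $4\cdot10^{-40}d_v$. If $q$ is the first index with $n_q\ne0$, its modulus is at least $d_q/2$. Hence $n_q=0$ for $q\le v+30$.

Consider the multigraph with arcs $i_p\to j_p$ and $j\to i$. The connected component of $v$ lies in $[v,v+24]$, so all its vertices have equal in-degree and out-degree. It therefore contains a directed cycle. This cycle uses $j\to i$, because all other arcs decrease the index. So some of the pairs form a path from $i$ to $j$. Comparing lengths shows that all of them are used.
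\end{proof}

\subsection{Admissible configurations}
Call $\omega$ \emph{admissible} if $\Lambda_\omega(s)>0$ for all $s\in\omega$. By \eqref{eq:dens}, only these configurations matter. Cutting $\omega$ at its gaps longer than $6.5$ splits it into \emph{runs}. The first point of a run is its \emph{root}. For $s<t$, we say that $s$ is a \emph{parent} of $t$ if $h(t-s)>0$, and that $t$ \emph{conflicts} with $s$ if $h(t-s)=-A^6$.

Suppose that $t\in\omega$ is not a root and has no parent. As $\Lambda_\omega(t)>0$, there is exactly one point $s$ in $[t-6.5,t)$, and $t-s\in I_{k+1,k}$ for some $k$ with $\gamma_k>0$. Then $[s-5,s)$ is empty, so $s$ has no parent, and the same argument shows that $s$ must be the root. We call $t$ a \emph{gate of level $k$}. Its intensity is at most $\gamma_k$, and a run has at most one gate.

Fix a run and place its root at $0$. Let $G_n$ be the set of its points in $[n,n+0.04]$, let $y_n=|G_n|$, and put $\varepsilon=2A^{-3}$. A \emph{chain} ending at $t_n\in G_n$ is a choice of points $t_{n-2}\in G_{n-2}$, $t_{n-4}\in G_{n-4},\dots$, down to $G_0$ or $G_1$, such that no two of $t_n,t_{n-2},\dots$ conflict. Each step of a chain lies in the window of an edge.

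\begin{lem}\label{lem:run}
Every point of the run lies in an interval $[n,n+0.02]$. The set $G_0$ consists of the root, and $G_1$ of the gate, if there is one. For $n\ge2$:
\begin{itemize}
\item[(1)] $y_n\le Ay_{n-2}$.
\item[(2)] A point of $G_n$ conflicts with at most $\varepsilon y_{n-2i}$ earlier points, for each $i\in\{1,2,3\}$ with $2i\le n$. In particular it conflicts with none if $n\le7$.
\item[(3)] Any non-conflicting $s\in G_{n-2}$ and $t\in G_n$ are the last two points of a chain. The edges of any chain follow a directed path, forwards or backwards.
\end{itemize}
\end{lem}

\begin{proof}
We argue by induction over the points in chronological order. A point $t$ other than the root and the gate has a parent, say in $G_{n-2}$. Then $t\in G_n$, and only $G_{n-2}$ contributes positively to its intensity. Each earlier point of $G_n$ contributes at most $-r$, so there are fewer than $(1+Ay_{n-2})/r$ of them. This gives (1). Likewise, the number of conflicts is less than $A^{-6}(1+Ay_{n-2})\le\varepsilon y_{n-2i}$, which gives (2).

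Build a chain backwards from $s$ and $t$. At each stage, at most three points already chosen are within range, and each excludes a fraction at most $\varepsilon$ of the candidates. So the construction succeeds. By Lemma \ref{lem:decode}, any two and any three consecutive edges of a chain form a directed path in some order. Consecutive edges are thus adjacent and the direction never reverses, which gives (3).

Finally, the steps of the chain exceed $2$ by at most $1.1\sum_jd_j<0.013$ in total, and a gate lies in $[1,1.001]$. Hence $t\in[n,n+0.02]$.
\end{proof}

The \emph{lanes} of the run are $\bigcup_nG_{2n}$ and, if there is a gate, $\bigcup_nG_{2n+1}$. The nonempty sets $G_n$ in a lane are its \emph{generations}. A lane is \emph{long} if it has at least four generations.

In a long lane, the first two edges $E_1,E_2$ are the same for all chains. Indeed, by (2), every choice of one point in each of the first four generations is a chain. Its first and last points determine the set $\{E_1,E_2,E_3\}$. Changing the second point preserves this set and $E_3$. Changing the third preserves this set and $E_1$. Changing the fourth preserves $E_1$ and $E_2$.

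A long lane is therefore either \emph{forward} or \emph{backward}, and all its edges are determined, except at the fork $2\to\{0,1\}$. A point has \emph{type} $j$ if a chain ending at it has a last edge of the form $(i,j)$. We will use the following consequences.
\begin{itemize}
\item In a backward lane, each generation from the fifth on has a single type, which is at least $5$.
\item Translate a forward lane with $E_1=(i,i-2)$ so that it starts at $z_i$, and give its first point type $i$. Each generation has a single type, except the one following type $2$. That one may contain types $0$ and $1$, and is the last. Points of type $j\in\{2,4,6\}$ are within $2\delta_2$ of $z_j$. Points of type $j\in\{0,1\}$ are within $\delta_j+2\delta_2$ of $z_j$.
\end{itemize}
Call a long forward lane \emph{complete} if it has a point of type $0$. Such a point conflicts with all points of type $1$, since $z_0-z_1=0.009$. By (2),
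\begin{equation}\label{eq:few}
\#\{\text{type }1\}\le\varepsilon\,\#\{\text{type }2\}\quad\text{in a complete lane.}
\end{equation}
A complete lane with last generation $G_m$ is \emph{shielded} if the other lane of its run meets some $G_n$ with $n\ge m-5$.

\begin{lem}\label{lem:shield}
In a run with a gate of level $k$, a shielded lane has at most $3Ar^k$ points of type $2$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:decode} to the root, the gate and a point of $G_2$ or $G_3$. The first edge of a chain from the root is $(k+1,k-1)$ or $(k+2,k)$. The first edge of a chain from the gate is $(k,k-2)$ or $(k+3,k+1)$. Hence $m\le k+4$.

Moreover, for $1\le n\le k$, chains ending in $G_n$ visit only sites $\ge k+1-n$, so $G_n\subset[n,n+3d_{k+1-n}]$. A difference between a point of $G_n$ and one of $G_{n-1}$ can thus lie in $I_{j+1,j}$ only if $j>k-n$. So $h\le-1+2^{n-k}$ at every such difference.

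The lane is shielded, so $G_n\ne\emptyset$ for all $0\le n\le m-4$. Positivity of the intensity at the last point of $G_n$ gives
$$\sum_{\ell\ge0}b_\ell\,y_{n-\ell}\le r+1+2^{n-k}y_{n-1}.$$
Let $Y=\max_{0\le n\le m-4}y_nr^{-n}$ be attained at $n_0$. Multiply by $r^{-n}$ and sum over $0\le n\le n_0$:
$$\sum_{i\ge0}S_i\,y_{n_0-i}\,r^{-(n_0-i)}\le2(r+1)+Y,\qquad S_i=\sum_{\ell\le i}b_\ell r^{-\ell}.$$
Here $S_0=r$ and $S_1>0$, while $S_i\ge-2r^{-i-1}$ for $i\ge2$ by \eqref{eq:char}. The left side is at least $(r-1)Y$, so $Y\le3$. Therefore $y_{m-2}\le Ay_{m-4}\le3Ar^k$.
\end{proof}

\subsection{Two incompatible estimates}

\begin{prop}\label{prop:up}
There is $C<\infty$ such that, for all $x>0$ and all $t\in\{T_1,T_2,\dots\}$,
$$\Proba(N_t\ge xt)\le e^{Ct}M^{-xt}+te^{-t^2}.$$
\end{prop}

\begin{proof}
\emph{Step 1: the cost of a complete lane.} For a lane $\xi$, let $D(\xi)$ be its number of points of type $2$ if it is complete, and $0$ otherwise. Put $g=h^-\mathbf 1_{\{h^-\le1\}}$ and $\eta=\|g\|_1=O(a^{-2})$.

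Let $\omega\in\Omega_t$ be admissible. Take a complete unshielded lane $\xi$, with time translated as above, and let $V=z_1+[-\delta_1+2\delta_2,\delta_1-2\delta_2]$. For $u\in V$, the points of $\omega$ in $[u-6.5,u)$ all belong to $\xi$. Those of types $2,4,6$ are at distances from $u$ lying in $I_{2,1},I_{4,1},I_{6,1}$. The others have type $1$ and contribute $-r$ each. By \eqref{eq:few},
$$\Lambda_\omega(u)+\sum_{s\in\omega,\ s<u}g(u-s)\ge r(1-\varepsilon)D(\xi).$$
We have $r(1-\varepsilon)|V|\ge0.49$. The intervals $V$ of different lanes are disjoint, and each lies between two points of $\omega$. Using Lemma \ref{lem:shield} for the shielded lanes, of which a run has at most two, we obtain
\begin{equation}\label{eq:cost}
\int_0^t\Lambda_\omega\ge0.49\sum_\xi D(\xi)-\eta|\omega|-3A\sum_{\text{gates}}r^{\text{level}} .
\end{equation}

\emph{Step 2: the gates.} Let $t=T_i$, and let $B$ be the event that all gates in $(0,t]$ have level at most $k_i$. By \eqref{eq:small}, $\Proba(B^c)\le te^{-cT_{i+1}}\le te^{-t^2}$.

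A gate of level $k_l$ has no point of an earlier run within distance $T_l$, since such a point would contribute at most $-b_{T_l}\le-\gamma_{k_l}$. So its run is the first one, or follows a gap of length at least $T_l/2$. On $B$, the sum of the $T_l$ over all gates is therefore at most $3t$. As $r^{k_l}\le r^5cT_l$, the last term of \eqref{eq:cost} is at most $C_1t$ in modulus, with $C_1=9Ar^5c$.

Points outside a lane contribute non-positively to the intensity at its points. Hence, on $B$,
$$M^{|\omega|}p_t(\omega)\le e^{C_1t}\prod_\xi w(\xi),\qquad w(\xi)=(Me^\eta)^{|\xi|}e^{-0.49D(\xi)}\prod_{s\in\xi}\Lambda_\xi(s).$$
The weight $w$ is translation invariant. Let $Z$ be its integral over all possible lanes with first point $0$. Then
$$\E[M^{N_t};B]\le e^{C_1t}\sum_{q\ge0}\frac{(tZ)^q}{q!}=e^{(C_1+Z)t}.$$
By Markov's inequality, it remains to prove that $Z<\infty$.

\emph{Step 3: the weight of one lane.} The first four generations contain at most $4A^3$ points, all in $[0,7]$, so their total weight is finite. It suffices to bound uniformly the weight of their continuations.

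Let $G$ be the fourth or a later generation, of size $y$. A point of type $j$ in the next generation has intensity at most $Ay$, and at most $ry$ if $j=1$. (The baseline $1$ is cancelled by the generation preceding $G$.) By Lemma \ref{lem:run}, its distance to at least $(1-\varepsilon)y$ points of $G$ lies in the window of the edge ending at $j$. So it belongs to a set, determined by $G$, of measure at most $2\delta_j/(1-\varepsilon)$. Apart from the factor involving $D$, the integrated weight of $n$ such points is at most
$$\frac{(\rho\,m_j\,y)^n}{n!},\qquad\text{where }\rho=\frac{e^\eta}{1-\varepsilon}=1+O(a^{-2})\text{ and }m_1:=M/2 .$$

Suppose that $G$ has type $2$. At most $y$ points of type $1$ follow, because each lowers the intensity by $r$. At most $\varepsilon y$ follow if the lane is complete. The continuations of $G$, including the empty one, thus have total weight at most
\begin{align*}
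\sum_{n\le y}\frac{(My)^n}{n!}+e^{(\rho a-0.49)y}\sum_{n\le\varepsilon y}\frac{(My)^n}{n!}
&\le(eM)^y+e^{(\rho a-0.49)y}(aM)^{\varepsilon y}e^{y/a}\\
&\le2e^{(a-0.45)y}.
\end{align*}
If $G$ has type $4$ in a forward lane, summing over the next generation gives the bound
$$2\exp(\rho m_2e^{a-0.45}y)\le2e^{1.95ay},$$
since $3e^{-0.45}<1.92$. For type $6$ in a forward lane we get $2\exp(\rho m_4e^{1.95a}y)\le2e^y$.

In every other case the next generation, if any, has a type $j\ge5$, and $\rho m_je\le1$. The bound $2e^y$ then propagates by induction on the maximal number of further generations. It holds for all continuations by monotone convergence. The fourth generation has at most $A^3$ points, so $Z<\infty$.
\end{proof}

\begin{prop}\label{prop:low}
For large $i$ there is an integer $\nu_i\ge r^{k_i-4}$ such that, for all $t\ge k_i+3$,
$$\Proba(N_t=\nu_i)\ge e^{-t}M^{-\nu_i}e^{\nu_i/(8a)}.$$
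\end{prop}

\begin{proof}
Write $k=k_i$ and $n=r^{k-4}$. Put a root in $(0,1)$ and translate time so that it lies at $z_{k+1}$. For each site $j\le k$, $j\ne1$, put $x_j$ points within $(1-a^{-2})\delta_j$ of $z_j$, where
$$x_j=r^{k-j}\quad(4\le j\le k),\qquad x_2=3an,\qquad x_0=ax_2 .$$
The total number of points is $\nu_i\le4a^2n$. The distance between points at different sites lies in the corresponding window or exceeds $6.5$. We bound from below the integral of $M^{\nu_i}p_t$ over these configurations, one site at a time.

The root and the gate contribute a factor at least $\delta_k\gamma_k\ge e^{-2n}$ for large $i$.

For $4\le j<k$, the intensity at the $(q+1)$-th point of site $j$ is at least $r(x_j-q)$. For $j=k-1$ this follows from $A\ge r^2$. For smaller $j$ it follows from \eqref{eq:char}, the baseline compensating for the root. Site $j$ therefore contributes at least $(\delta_jrM)^{x_j}\ge(m_ja^{-5})^{x_j}$. The product of these factors is at least $\exp(-2an-O(n\ln a))$.

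At site $j\in\{2,0\}$ the intensities are at least $Ax_{j+2}-rx_j-2n\ge(1-a^{-2})Ax_{j+2}$. The contribution is at least $((1-a^{-2})^2m_jx_{j+2})^{x_j}/x_j!$. Now $m_2x_4=e^{-a}x_2$ and $m_0x_2=x_0$. By Stirling's formula, these two sites contribute at least
$$\exp\big((1-a)x_2+x_0-O(n)\big)=\exp(3an-O(n)).$$

It remains to bound $\int\Lambda$. The intensity vanishes on $s+I_{2,1}$ whenever $s$ is a point at site $2$ or $0$. In the first case, this interval is at distance about $5+d_1$ from site $5$. In the second, it is at distance about $4+d_0+d_1-2d_2$ from site $2$. Both distances are outside all windows, so the inhibition is at least $A^6n/r>1+A\nu_i$. At most $2n$ points lie at the other sites. Consequently the integrated intensity is at most
$$t+\nu_iM^{-1}\sum_{j\ne1}m_j+n=t+O(n).$$

Altogether, for large $a$,
$$M^{\nu_i}\Proba(N_t=\nu_i)\ge\exp(-t+an-O(n\ln a))\ge\exp(-t+an/2),$$
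and $an/2\ge\nu_i/(8a)$.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i) in Theorem \ref{thm:sharp}]
Suppose that the LDP holds for this kernel with some rate function $I$, and let $x>1$. The lower bound on $(x-1,\infty)$ and Proposition \ref{prop:up} give
$$I(x)\ge(x-1)\ln M-C .$$
The upper bound on $\{x\}$ and Proposition \ref{prop:low}, used at the times $t=\nu_i/x$, give
$$I(x)\le1+x\ln M-\frac{x}{8a}.$$
These inequalities contradict each other for large $x$.
\end{proof}

\section{Proofs.}\label{sec:proofs}

We now work under Assumption \ref{hyp}, and the notation of Section \ref{sec:ex} is no longer in force.

\subsection{Cutting and gluing trajectories}
Put $\Psi(u)=\int_u^\infty\psi$. The excitation still pending at time $T$ is
$$R_T(\omega)=\sum_{s\in\omega,\ s\le T}\int_{T-s}^\infty h^+ .$$
A \emph{block sequence} of density $x\in[0,\infty)$ consists of times $T_j\to\infty$, integers $n_j$ with $n_j/T_j\to x$, and measurable sets $E_j\subset\Omega_{T_j}$ of configurations with $n_j$ points, such that $\sup_{E_j}R_{T_j}=o(T_j)$.

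\begin{lem}\label{lem:cut}
For all $\mu,K>0$ and $\theta\in\R$, there is a block sequence such that
$$\liminf_jT_j^{-1}\ln\big(e^{\theta n_j}\Proba_\mu(E_j)\big)\ge\Gamma_{\mu,K}(\theta).$$
\end{lem}

\begin{proof}
The expectation $\E_\mu[e^{\theta N_t};N_t\le Kt]$ is at least $e^{-\mu t}$. By \eqref{eq:tight}, for some $K'$ and all large $t$, the event $\{N_{2t}\le K't\}$ carries at least half of it.

Let $q=\lceil\sqrt t\,\rceil$. Consider the times $T=t+i$, $0\le i<q$, if $\theta\ge0$, and the times $T=t-i$ if $\theta<0$. In both cases $\theta N_T\ge\theta N_t$. On the above event, the average of $R_T$ over these times is at most
$$K't\cdot\frac1q\sum_{i<q}\int_i^\infty h^+=o(t),$$
so one of them satisfies this bound. The couple $(T,N_T)$ takes at most $q(K't+1)$ values. Keep the value with the largest contribution. Then let $t\to\infty$ along a sequence which realizes the upper limit and along which the densities converge.
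\end{proof}

\begin{lem}\label{lem:glue}
Let $\mu,\eta,K,\delta>0$. Suppose that $T_1,\dots,T_q$ satisfy
\begin{equation}\label{eq:gap}
\delta T_i/2\ge L,\qquad\frac{2K}\delta\,\Psi(\delta T_i/2)\le\eta .
\end{equation}
Let $\omega^i\in\Omega_{T_i}$ with $|\omega^i|\le KT_i$. Put $a_i=(1+\delta)\sum_{l<i}T_l$ and $\omega=\bigcup_i(a_i+\omega^i)$. Then, for $t\ge a_{q+1}$,
$$p_t^{\mu+\eta}(\omega)\ge e^{-(\mu+\eta)t}\prod_{i=1}^qp^\mu_{T_i}(\omega^i)\,e^{\mu T_i-R_{T_i}(\omega^i)} .$$
\end{lem}

\begin{proof}
Let $u\in(a_i,a_i+T_i]$. The inhibition at $u$ due to a block $l<i$ is at most
$$KT_l\,\psi(u-a_l-T_l)\le\frac{2K}\delta\int_{a_l+T_l}^{a_l+T_l+\delta T_l/2}\psi(u-s)\,ds .$$
These intervals of integration are disjoint and end before $u-\delta T_{i-1}/2$. The total inhibition from earlier blocks is thus at most $\eta$, and $\Lambda^{\mu+\eta}_\omega(u)\ge\Lambda^\mu_{\omega^i}(u-a_i)$. On the other hand, discarding the inhibition exerted by each block after its end gives
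$$\int_0^t\Lambda^{\mu+\eta}_\omega\le(\mu+\eta)t+\sum_i\Big(\int_0^{T_i}\Lambda^\mu_{\omega^i}-\mu T_i+R_{T_i}(\omega^i)\Big).$$
Insert both bounds in \eqref{eq:dens}.
\end{proof}

For $\mu<\lambda$ we have $\Lambda^\mu_\omega\le\Lambda^\lambda_\omega\le\Lambda^\mu_\omega+\lambda-\mu$. Hence $e^{\lambda t}p_t^\lambda(\omega)$ and $\lambda+\Gamma_\lambda(\theta)$ are non-decreasing in $\lambda$. The function
$$\Gamma_{\lambda-}:=\lim_{\mu\uparrow\lambda}\Gamma_\mu=\sup_{\mu<\lambda}\,(\Gamma_\mu+\mu-\lambda)\le\Gamma_\lambda$$
is therefore well defined, convex and lower semicontinuous.

\begin{prop}\label{prop:bounds}
Under $\Proba_\lambda$, the large deviation upper bound holds with the good rate function $\Gamma^*_\lambda$, and the lower bound holds with $\Gamma^*_{\lambda-}$.
\end{prop}

\begin{proof}
For $0<\epsilon<1$ and $\theta\in\R$,
$$\Proba_\lambda(|N_t/t-x|<\epsilon)\le e^{-t(\theta x-|\theta|\epsilon)}\,\E_\lambda[e^{\theta N_t};N_t\le(|x|+1)t].$$
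This gives the upper bound on compact sets. By \eqref{eq:tight} it extends to closed sets. Also by \eqref{eq:tight}, $\Gamma_\lambda$ is finite near $0$, so $\Gamma_\lambda^*$ is good.

For the lower bound, we must show that the lower semicontinuous function
$$I(x)=-\lim_{\epsilon\downarrow0}\liminf_{t\to\infty}\frac1t\ln\Proba_\lambda(|N_t/t-x|<\epsilon)$$
is at most $\Gamma^*_{\lambda-}$. Let $\mathcal C$ be the set of $(x,v)\in\R^2$ for which there are $\mu<\lambda$ and a block sequence of density $x$ with
$$\liminf_jT_j^{-1}\ln\big(e^{\mu T_j}\Proba_\mu(E_j)\big)\ge\lambda-v .$$
Put $f(x)=\inf\{v:(x,v)\in\mathcal C\}\ge0$. Lemma \ref{lem:cut} gives $f^*\ge\Gamma_{\lambda-}$.

Take finitely many $(x_i,v_i)\in\mathcal C$, and weights $\alpha_i\ge0$ with sum $1$. By monotonicity we may use the same $\mu<\lambda$ for all the corresponding sequences $(T^i_j,n_j^i,E^i_j)$. Fix $\delta>0$, $K>\max_ix_i$ and $\eta=\lambda-\mu$. Condition \eqref{eq:gap} holds for large $j$. For each $i$, glue $\lfloor\alpha_it/((1+\delta)T^i_j)\rfloor$ blocks from $E^i_j$, and integrate the bound of Lemma \ref{lem:glue}. As $t\to\infty$ and then $j\to\infty$, we obtain events on which $N_t/t$ tends to $(1+\delta)^{-1}\sum_i\alpha_ix_i$, and whose probabilities have exponential rate at least
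$$-\lambda+(1+\delta)^{-1}\sum_i\alpha_i(\lambda-v_i).$$
Letting $\delta\downarrow0$ gives $I(\sum\alpha_ix_i)\le\sum\alpha_iv_i$. By lower semicontinuity, $I$ is below the closed convex hull of $f$. That is, $I\le f^{**}\le\Gamma^*_{\lambda-}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ldp}}
By Proposition \ref{prop:bounds}, it suffices to show that $\Gamma_{\lambda-}\ge\Gamma_\lambda$.
\smallskip

\emph{Case (a).} With $\psi(t)=\sup_{s\ge t}h^-(s)$, the function $\Psi$ decays faster than every exponential. Fix $\theta$, $K$ and $\delta$, and take the block sequence of Lemma \ref{lem:cut} for $\mu=\lambda$. There is $D>1$ such that $\Proba_\lambda(E_j)\ge e^{-(D-1)T_j}$ for large $j$.

Remove from $E_j$ the configurations having a point of intensity at most $e^{-DT_j}$. By \eqref{eq:small}, this loses at most half of the probability for large $j$. Put $\eta_j=e^{-DT_j}/(2T_j)$. On the remaining set,
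$$p_{T_j}^{\lambda-2\eta_j}\ge(1-1/T_j)^{n_j}\,p^\lambda_{T_j},$$
and the factor on the right is bounded away from zero.

For large $j$, \eqref{eq:gap} holds with $\eta=\eta_j$ and with $K$ replaced by any fixed bound on $n_j/T_j$. Glue $q$ blocks from this set, with $\mu=\lambda-2\eta_j$, and let $q\to\infty$. This yields
$$\Gamma_{\lambda-\eta_j}(\theta)\ge-\lambda+(1+\delta)^{-1}\big(\lambda+\Gamma_{\lambda,K}(\theta)-o(1)\big).$$
Let $j\to\infty$, then $\delta\downarrow0$ and $K\to\infty$.
\smallskip

\emph{Case (b).} Let $\beta=\int\min(h^-,\lambda)<\infty$ and $\mu=\lambda-\eta>0$. Removing points raises the intensity. So, for every $\omega'\subset\omega$,
$$\Lambda^\mu_\omega\le\Lambda^\mu_{\omega'},\qquad\int_0^t\Lambda^\lambda_\omega\ge\int_0^t\Lambda^\mu_{\omega'}-\beta|\omega\setminus\omega'| .$$
Expanding $\prod_{s\in\omega}(\Lambda^\mu_\omega(s)+\eta)$ gives
$$p^\lambda_t(\omega)\le\sum_{\omega'\subset\omega}p^\mu_t(\omega')\,(\eta e^\beta)^{|\omega\setminus\omega'|}.$$
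Multiply by $e^{\theta|\omega|}$ and integrate over $\{|\omega|\le Kt\}$. We get $\Gamma_\lambda(\theta)\le\Gamma_\mu(\theta)+\eta e^{\theta+\beta}$, and we let $\eta\downarrow0$.
\smallskip

\emph{Case (c).} For each rational $\theta$, the monotone map $\lambda\mapsto\lambda+\Gamma_\lambda(\theta)\in[0,\infty]$ has at most countably many discontinuities. Outside the union of these sets, $\Gamma_{\lambda-}=\Gamma_\lambda$ on $\mathbb Q$. Both functions are convex, lower semicontinuous and finite on $(-\infty,0]$, so they agree on $\R$. \qed

\subsection{Proof of Corollary \ref{cor}}
Theorem \ref{thm:ldp}(a) applies, so we only have to compute $\Gamma_\lambda^*$. Let
$$Q_t=\{N((t-L,t])=0\},\qquad Z_t=\E_\lambda[e^{\theta N_t};Q_t],\qquad\sigma=\sup_{t>0}t^{-1}\ln Z_t .$$
On $Q_t$ the process starts afresh. Hence $Z_t$ is supermultiplicative, and so is its restriction to $\{N_t\le Kt\}$. By monotone convergence, $\Gamma_\lambda(\theta)\ge\sigma$. Conversely, the block sequence of Lemma \ref{lem:cut} satisfies $Z_{T_j+L}\ge e^{\theta n_j-o(T_j)}\Proba_\lambda(E_j)$. Thus $\Gamma_\lambda(\theta)=\sigma$.

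Since $Z_t\le e^{\sigma t}$ and $Z_{qt+u}\ge Z_t^qe^{-\lambda u}$, the number $\sigma$ is the abscissa of convergence of $\int_0^\infty e^{-st}Z_t\,dt$. The event $Q_t$ says that $t$ lies between the end of a cycle, or time $0$, and the next point. The cycles are i.i.d., so for $s>-\lambda$
$$\int_0^\infty e^{-st}Z_t\,dt=\frac1{s+\lambda}\sum_{q\ge0}e^{q\Phi(-s,\theta)} .$$
For $s\le-\lambda$, both the integral and $\Phi(-s,\theta)$ are infinite. As $\Phi(-s,\theta)$ is strictly decreasing in $s$ where it is finite, $\Gamma_\lambda(\theta)=\inf\{s:\Phi(-s,\theta)\le0\}$. Therefore
$$\Gamma_\lambda^*(z)=\sup\{x+yz:\Phi(x,y)\le0\}.$$
For a closed proper convex $\Phi$, the support function of $\{\Phi\le0\}$ is the closure of the positively homogeneous convex function generated by $\Phi^*$ \cite[Theorem 13.5]{rock}. The latter function equals $uJ(v/u)$ at $(u,v)$ when $u>0$. Evaluating its closure at $(1,z)$ proves the corollary. \qed

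\section{Final comments.}

Theorem \ref{thm:sharp} concerns the whole class of kernels below an envelope, and does not classify individual kernels. For a given kernel, Proposition \ref{prop:bounds} shows that the LDP can fail only where $\lambda\mapsto\Gamma_\lambda$ is not left-continuous. The example shows that the exceptional set in Theorem \ref{thm:ldp}(c) can be nonempty, even for a bounded kernel with exponential decay.

That kernel has structure at arbitrarily small scales. We do not know whether exceptional values of $\lambda$ exist for more regular signed kernels, such as finite sums of exponentials with a negative tail.

\begin{thebibliography}{99}
\bibitem{BT} C. Bordenave and G. L. Torrisi. Large deviations of Poisson cluster processes. \emph{Stoch. Models} 23 (2007).
\bibitem{CCC} P. Cattiaux, L. Colombani and M. Costa. Limit theorems for Hawkes processes including inhibition. \emph{Stochastic Process. Appl.} 149 (2022). arXiv:2109.07126.
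\bibitem{CCC2} P. Cattiaux, L. Colombani and M. Costa. Asymptotic deviation bounds for cumulative processes. arXiv:2109.07800.
\bibitem{CW} Z. Cheng and H. Wang. Limit theorems for discrete-time nonlinear marked Hawkes processes. arXiv:2612.27772.
\bibitem{CGMT} M. Costa, C. Graham, L. Marsalle and V. C. Tran. Renewal in Hawkes processes with self-excitation and inhibition. \emph{Adv. in Appl. Probab.} 52 (2020).
\bibitem{CJPS} N. Cuneo, V. Jak\v si\'c, C.-A. Pillet and A. Shirikyan. Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces. arXiv:1712.09038.
\bibitem{DVJ} D. J. Daley and D. Vere-Jones. \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd ed. Springer, 2003.
\bibitem{hawkes} A. G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58 (1971).
\bibitem{lanford} O. E. Lanford. Entropy and equilibrium states in classical statistical mechanics. In \emph{Lecture Notes in Physics} 20. Springer, 1973.
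\bibitem{rock} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{WZ} Y. Wang and L. Zhu. Moderate deviations for nonlinear Hawkes processes. arXiv:2609.10203.
\bibitem{zamparo} M. Zamparo. Large deviation principles for renewal-reward processes. arXiv:2111.01679.
\bibitem{zhu14} L. Zhu. Process-level large deviations for nonlinear Hawkes point processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014).
\bibitem{zhu15} L. Zhu. Large deviations for Markovian nonlinear Hawkes processes. \emph{Ann. Appl. Probab.} 25 (2015).
\end{thebibliography}

\end{document}
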